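\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\def\EE{\mathbb E}
\def\RR{\mathbb R}
\def\kk{\mathbf k}
\def\pO{{\partial\Omega}}
\def\dv{\operatorname{div}}
\begin{document}
\title[Heat flow without ellipticity]{Heat flow out of a compact set without ellipticity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Van den Berg and Gilkey showed that the heat content of a smooth domain in a Riemannian manifold has a complete asymptotic series. We study the same problem for sums of squares, assuming neither ellipticity nor a bracket condition. For a non-characteristic boundary we obtain the complete series, with singular data, and a closed formula for every coefficient. For an arbitrary smooth boundary we determine the expansion up to and including a term $t^{3/2}\log t$ carried by the characteristic set. This is optimal: the remainder cannot be improved, and a complete series need not exist. In the real analytic category a complete series in powers and logarithms exists for every compact semi-analytic set.\\
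Subject classification: 58J35; 35K65; 53C17
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Basic assumptions}
Let $M$ be a smooth manifold of dimension $m$ with a smooth positive measure $dx$, and let $V$ be a vector bundle over $M$ with a fibre metric. Let $X_1,\dots,X_\ell$ be smooth real vector fields. Let $\nabla_i$ be operators on $C^\infty(V)$ which locally have the form $X_i+A_i$ for smooth matrices $A_i$, and let $E$ be a smooth endomorphism of $V$. We study
\begin{equation}\label{e1.a}
D=-\{\nabla_1^2+\dots+\nabla_\ell^2+E\}.
\end{equation}
No condition is placed on the span of the $X_i$ or of their brackets. A tilde denotes the formal transpose on $V^*$; the operator $\tilde D$ again has the form \eqref{e1.a}. By completing squares, one sees that this class contains every operator of Laplace type and every sub-Laplacian $\Delta=\sum_iX_i^*X_i$.

We write $e^{-tD}$ for any strongly continuous semigroup on $L^1(V)$ whose generator extends $-D|_{C_0^\infty(V)}$ and which satisfies $\|e^{-tD}\psi\|_{\infty}\le C\|\psi\|_{\infty}$ for $t\le1$. If $M$ is closed, the Feynman--Kac formulas for $D$ and $\tilde D$ provide such a semigroup. On an arbitrary $M$, the Friedrichs extension of $\Delta$ provides one. Thus neither completeness nor a curvature bound is needed.

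\subsection{Heat content}
Let $\Omega\subset M$ be compact. The initial temperature $\phi$ and the specific heat $\rho$ are sections of $V$ and $V^*$ over $\Omega$, extended by zero. Set
$$\beta_\Omega(\phi,\rho,D)(t):=\int_\Omega\langle e^{-tD}\phi,\rho\rangle dx,\qquad H_\Omega(t):=\beta_\Omega(1,1,\Delta)(t).$$
Except in Sections~\ref{s1.7} and~\ref{s5}, $\Omega$ is a domain with smooth boundary. A point of $\pO$ is \emph{characteristic} if all the $X_i$ are tangent to $\pO$ there.

In Euclidean space, the first terms of $H_\Omega$ were found in \cite{MPPP,AMM}. For operators of Laplace type, van den Berg and Gilkey \cite{BG1} established a complete asymptotic series, with $\phi$ singular on $\pO$, and computed three boundary coefficients. In \cite{BG2} they allowed $\rho$ to be singular too, and computed the leading boundary coefficient. Schilling \cite{Sch} gave another approach for smooth data.

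In the sub-Riemannian setting, the term of order $t^{1/2}$ was identified on Carnot groups of step two in \cite{BMP}. Agrachev, Rizzi and Rossi \cite{ARR} expanded $H_\Omega$ up to $o(t^2)$ when there are no characteristic points. They record a suggestion of Colin de Verdi\`ere and of a referee that microlocal methods should give a complete series in that case, though not its coefficients. They also raise the possibility that their expansion persists when characteristic points are present. For Dirichlet boundary conditions, a complete series in the non-characteristic case is due to Rizzi and Rossi \cite{RR}.

We ask whether the existence theorem of \cite{BG1} holds for every operator \eqref{e1.a} and every smooth domain. It holds if there are no characteristic points (Theorem~\ref{t1}). It fails in general, and Theorems~\ref{t2} and~\ref{t3} determine how much of it survives. It holds, with logarithms, in the real analytic category, even if $\pO$ is singular (Theorem~\ref{t4}).

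\subsection{A normal form near the boundary}\label{s1.3}
Suppose there are no characteristic points. The method of characteristics gives a smooth solution $r$ of $\sum_i(X_ir)^2=1$ near $\pO$ which vanishes on $\pO$ and is positive inside. We extend $r$ to be smooth and positive on the interior of $\Omega$. The flow of $\partial_r:=\sum_i(X_ir)X_i$ defines a collar $(-\delta,\delta)\times\pO$. There we write $dx=J\,dr\,d\sigma$ with $J|_{r=0}=1$; this defines the \emph{perimeter measure} $d\sigma$. Put
$$\textstyle\nabla_r:=-\frac12[D,r]=\sum_i\{(X_ir)\nabla_i+\frac12X_i^2r\}.$$
We identify the fibres of $V$ along each $r$-line by $\nabla_r$-parallel transport, so that $\nabla_r=\partial_r$, and we use the dual identification for $V^*$. The operator $D+\nabla_r^2$ commutes with $r$. Consequently
\begin{equation}\label{e1.b}
\textstyle D=-\partial_r^2+Q(r),\qquad Q(r)\sim\sum_{k\ge0}r^kQ_k,
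\end{equation}
where $Q(r)$ is a smooth family of differential operators on $V|_\pO$.

Let $\Re a<1$ and $\Re b<1$. Let $\phi=r^{-a}\Phi$ and $\rho=r^{-b}R$, where $\Phi$ and $R$ are smooth on $\Omega$. Define sections $\phi_p$ and $\rho_q$ over $\pO$ by
$$\textstyle\phi\sim\sum_{p\ge0}r^{p-a}\phi_p,\qquad J\rho\sim\sum_{q\ge0}r^{q-b}\rho_q.$$
Whenever $a$ varies, $\Phi$ and $\rho$ are held fixed.

\subsection{Normalizing constants}
Set
$$C(A,B):=\frac1{2\pi}\Gamma\Big(-\frac{1+A+B}2\Big)\Gamma(1+A)\Gamma(1+B)\cos\frac{\pi(A-B)}2.$$
Let $\kk=(k_1,\dots,k_n)$ be a possibly empty string of non-negative integers. Put $\|\kk\|:=\sum_i(k_i+2)$ and $Q_\kk:=(-1)^nQ_{k_1}\cdots Q_{k_n}$. Let $\gamma$ be the Brownian bridge with mean $(1-\tau)r+\tau s$ and covariance $2\tau(1-\tau')$ for $0\le\tau\le\tau'\le1$. Define rational numbers $P_\kk^{\lambda\mu}$ by
$$P_\kk(r,s):=\int_{0<\tau_1<\dots<\tau_n<1}\EE\big[\gamma(\tau_1)^{k_1}\cdots\gamma(\tau_n)^{k_n}\big]d\tau=\sum_{\lambda,\mu}P_\kk^{\lambda\mu}s^\lambda r^\mu.$$
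Only terms with $\lambda+\mu\equiv\|\kk\|$ mod $2$ occur. For example,
\begin{equation}\label{e1.c}
\textstyle P_\emptyset=P_{(0)}=1,\quad P_{(1)}=\frac{r+s}2,\quad P_{(2)}=\frac{r^2+rs+s^2+1}3,\quad P_{(0,0)}=\frac12.
\end{equation}

\subsection{All the terms in the asymptotic series}
The following result is proved in Section~\ref{s2}.

\begin{theorem}\label{t1}
Assume that $\pO$ has no characteristic points. Set
\begin{align*}
\beta_n^\Omega&:=\frac{(-1)^n}{n!}\int_\Omega\langle\phi,\tilde D^n\rho\rangle dx,\\
\beta_j^\pO&:=\sum_{p+q+\|\kk\|=j}\ \sum_{\lambda,\mu}P_\kk^{\lambda\mu}\,C(p+\lambda-a,q+\mu-b)\int_\pO\langle Q_\kk\phi_p,\rho_q\rangle d\sigma,
\end{align*}
the first integral being continued meromorphically in $a$ from $\Re a\ll0$.
\begin{enumerate}
\item If $a+b\notin\mathbb Z$, then as $t\downarrow0$,
$$\beta_\Omega(\phi,\rho,D)(t)\sim\sum_{n=0}^\infty t^n\beta_n^\Omega+\sum_{j=0}^\infty t^{(1+j-a-b)/2}\beta_j^\pO.$$
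\item If $a+b\in\mathbb Z$, the same holds once terms whose exponents coincide are added and the limit in $a$ is taken. If $1+j-a-b=2n$, this produces a term $t^n\log t$. Its coefficient is obtained from $\beta_j^\pO$ by replacing the singular factor $\Gamma(-l)$ in each $C(\cdot,\cdot)$ by $(-1)^{l+1}/l!$.
\end{enumerate}
\end{theorem}

If $b=0$, the interior integrals converge and the cosine cancels the poles of $C$. The series in (1) then holds for all $\Re a<1$. For operators of Laplace type this is the series of \cite{BG1}. Even for those operators, Theorem~\ref{t1} adds to \cite{BG1,BG2} a formula for all the coefficients, and the logarithmic case with non-real $a,b$, which was left open in \cite{BG2}.

\begin{corollary}\label{c1}
Assume that $\pO$ has no characteristic points. Expand $\sqrt J\sim\sum_k\eta_kr^k$, and put $|\nabla^Tu|^2:=\sum_i(X_iu)^2-(\partial_ru)^2$. Then
$$H_\Omega(t)\sim|\Omega|+\pi^{-1/2}\sum_{k=0}^\infty t^{k+1/2}\int_\pO\alpha_k\,d\sigma$$
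for local invariants $\alpha_k$, where $\alpha_0=-1$, $\alpha_1=\frac23(\eta_1^2-\eta_2)$, and
$$\alpha_2=\tfrac1{15}\{4\eta_2^2-12\eta_4+18\eta_1\eta_3-10\eta_1^2\eta_2-5|\nabla^T\eta_1|^2\}.$$
\end{corollary}

The terms $\alpha_0$ and $\alpha_1$ are those of \cite{ARR}. In the Riemannian case, with $L$ the second fundamental form, $12\alpha_1=L_{aa}L_{bb}+2L_{ab}L_{ab}+2\operatorname{Ric}_{mm}$. (Accordingly, the constant $-\frac5{32}$ in Corollary~1.7 of the 2013 version of \cite{BG1} should read $-\frac1{32}$, as the relations in Section~3.4 of that paper also show.)

\subsection{Characteristic points}\label{s1.6}
Now let $\Omega$ be any compact smooth domain, with $m\ge2$. Choose an auxiliary Riemannian metric $g$ with volume element $dx$. Let $dy$ be the induced measure on $\pO$, and let $e_m$ be the inward unit normal. Define $f:\pO\to\RR^\ell$ by $f_i:=g(X_i,e_m)$. The characteristic set is $\{f=0\}$ and the perimeter measure is $d\sigma=|f|dy$. Let $|df|$ be the Hilbert--Schmidt norm of the differential of $f$. Using Hausdorff measure, define
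$$d\Lambda:=\frac1{6\sqrt\pi}\,\frac{\sum_{i<j}g([X_i,X_j],e_m)^2}{|df|}\,d\mathcal H^{m-2}\quad\text{on }\{f=0,\ df\ne0\}.$$
The next two theorems are proved in Section~\ref{s4}.

\begin{theorem}\label{t2}
The measure $\Lambda$ is finite. If $\phi$ and $\rho$ are smooth on $\Omega$, then
\begin{align*}
\beta_\Omega(\phi,\rho,D)(t)={}&\int_\Omega\langle\phi,\rho\rangle dx-\sqrt{\frac t\pi}\int_\pO\langle\phi,\rho\rangle d\sigma-\frac t2\int_\Omega\{\langle D\phi,\rho\rangle+\langle\phi,\tilde D\rho\rangle\}dx\\
&-t^{3/2}\log(1/t)\int\langle\phi,\rho\rangle d\Lambda+o\big(t^{3/2}\log(1/t)\big).
\end{align*}
\end{theorem}

Nothing is assumed here about the size or the structure of the characteristic set. The theorem is sharp already on a closed contact manifold.

\begin{theorem}\label{t3}
Let $M=(\RR/2\pi\mathbb Z)^3$ with Lebesgue measure. Let $X_1=\partial_{x_1}$ and $X_2=\cos x_1\,\partial_{x_2}+\sin x_1\,\partial_{x_3}$.
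\begin{enumerate}
\item If $\Omega=\{0\le x_3\le\pi\}$, then $\Lambda$ has total mass $\frac43\sqrt\pi$.
\item Let $\omega(t)\to0$ as $t\downarrow0$. There is a smooth domain $\Omega$ with exactly four characteristic points, so that $\Lambda=0$, such that for all small $t$,
$$|\Omega|-\sigma(\pO)\sqrt{t/\pi}-H_\Omega(t)\ge\omega(t)\,t^{3/2}\log(1/t).$$
\end{enumerate}
\end{theorem}

By (1), the expansion of \cite{ARR} fails in the presence of characteristic points. Moreover, a function which has an expansion in terms $t^\nu(\log t)^k$, $k=0,1,\dots$, and which is $o(t^{3/2}\log(1/t))$ must be $O(t^{3/2})$. Taking $\omega=|\log t|^{-1/2}$ in (2) therefore gives a smooth domain for which $H_\Omega$ has no such expansion.

\subsection{The real analytic setting}\label{s1.7}
A set is \emph{semi-analytic} if near each point of $M$ it is described by sign conditions on finitely many real analytic functions. Edges, cones, cusps and characteristic points are all permitted. In Section~\ref{s5} we prove:

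\begin{theorem}\label{t4}
Let $M$ and the $X_i$ be real analytic, and let $\Omega$ be compact and semi-analytic. Let $\phi=|\psi_1|^{-a}\Phi$ and $\rho=|\psi_2|^{-b}R$ on $\Omega$. Here $\Phi,R$ are smooth on $M$, and $\psi_1,\psi_2$ are real analytic near $\Omega$ with nowhere dense zero sets. Assume $|\psi_1|^{-a}\in L^p(\Omega)$ and $|\psi_2|^{-b}\in L^{p'}(\Omega)$ for conjugate exponents with $1\le p<\infty$. Then there are $\nu_j\in\mathbb Q+\mathbb Qa+\mathbb Qb$ with $\Re\nu_j\to\infty$ and polynomials $\mathcal P_j$ such that
$$\beta_\Omega(\phi,\rho,D)(t)\sim\sum_{j=0}^\infty t^{\nu_j}\mathcal P_j(\log t)\quad\text{as }t\downarrow0.$$
\end{theorem}

In particular, $H_\Omega$ has a complete series with rational exponents. We do not identify these exponents or claim that they have a common denominator. For singular sets in Euclidean space, earlier results treat polygons \cite{BGi} and, up to $o(t)$, sets of positive reach \cite{DM}. Real analytic geometry was applied to sub-Riemannian heat traces in \cite{CHT}.

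\section{Proof of Theorem~\ref{t1}}\label{s2}
Reduction to one dimension by means of the distance to the boundary was used by Savo \cite{Sa} and in \cite{RR,ARR}. Here we regard \eqref{e1.b} as a Schr\"odinger operator on the line with an operator valued potential. We build its Hadamard parametrix in Section~\ref{s2.1} and expand the resulting integrals in Section~\ref{s2.2}. The theorem and its corollary follow in Sections~\ref{s2.3} and~\ref{s2.4}.

\subsection{An approximate solution}\label{s2.1}
Let $K_t(r):=(4\pi t)^{-1/2}e^{-r^2/(4t)}$. Define smooth families $H_k(r,s)$ of differential operators on $V|_\pO$ by $H_0=\operatorname{Id}$ and
$$H_k(r,s):=\int_0^1\theta^{k-1}\{(\partial_r^2-Q)H_{k-1}\}(s+\theta(r-s),s)\,d\theta.$$
They solve the transport equations
\begin{equation}\label{e2.a}
\{k+(r-s)\partial_r\}H_k=\{\partial_r^2-Q(r)\}H_{k-1}.
\end{equation}
These imply
\begin{equation}\label{e2.b}
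(\partial_t+D)\Big\{K_t(r-s)\sum_{k\le N}t^kH_k\Big\}=t^NK_t(r-s)(Q-\partial_r^2)H_N.
\end{equation}

\begin{lemma}\label{l2.1}
Let $\phi$ be supported in $[0,\delta/2]\times\pO$, and let $\chi\in C_0^\infty(-\delta,\delta)$ equal $1$ near $[0,\delta/2]$. Set
$$u_N(r;t):=\chi(r)\sum_{k\le N}t^k\int_0^\infty K_t(r-s)H_k(r,s)\phi(s)ds.$$
\begin{enumerate}
\item $\|e^{-tD}\phi-u_N\|_\infty=O(t^{N+1/2})$. In particular, $\beta_\Omega(\phi,\rho,D)(t)$ is defined.
\item As formal power series in $(r,s,t)$,
$$\sum_kt^kH_k(r,s)=\sum_\kk t^{\|\kk\|/2}P_\kk(r/\sqrt t,s/\sqrt t)\,Q_\kk.$$
\end{enumerate}
\end{lemma}

\begin{proof}
Every $C^k(\pO)$ norm of $\phi(s)$ is integrable in $s$. Terms in which $\chi$ is differentiated are exponentially small. Hence \eqref{e2.b} gives $\|(\partial_t+D)u_N\|_\infty=O(t^{N-1/2})$. The section $u_N$ is smooth for $t>0$, is supported in a fixed compact set, and tends to $\phi$ in $L^1$ as $t\downarrow0$. Assertion (1) follows from Duhamel's formula
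$$u_N(t)-e^{-tD}\phi=\int_0^te^{-(t-\tau)D}(\partial_\tau+D)u_N(\tau)\,d\tau.$$

Let $p_\kk:=t^{\|\kk\|/2}P_\kk(r/\sqrt t,s/\sqrt t)$. This is a polynomial in $(r,s,t)$, divisible by $t$ if $\kk\ne\emptyset$. Let $\kk'=(k_2,\dots,k_n)$. The Markov property of the bridge gives
$$K_t(r-s)p_\kk(r,s,t)=\int_0^t\int_\RR K_{t-\tau}(r-x)\,x^{k_1}K_\tau(x-s)p_{\kk'}(x,s,\tau)\,dx\,d\tau.$$
Hence $(\partial_t-\partial_r^2)(K_tp_\kk)=r^{k_1}K_tp_{\kk'}$. So the coefficients of $t^k$ in $\sum p_\kk Q_\kk$ satisfy \eqref{e2.a}, starting from the identity. For $k\ge1$ the operator $k+(r-s)\partial_r$ is injective on formal power series. This proves (2).
\end{proof}

\subsection{Asymptotic series on the line}\label{s2.2}
Put $\nu_j:=(1+j-a-b)/2$.

\begin{lemma}\label{l2.2}
Let $w\in C_0^\infty([0,\infty)^2)$ have Taylor series $\sum w_{pq}s^pr^q$ at the origin. If $a+b\notin\mathbb Z$, then
\begin{align*}
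I(t)&:=\int_0^\infty\!\!\int_0^\infty K_t(r-s)s^{-a}r^{-b}w(r,s)\,dr\,ds\\
&\sim\sum_{n\ge0}c_nt^n+\sum_{p,q\ge0}w_{pq}C(p-a,q-b)t^{\nu_{p+q}},
\end{align*}
where the $c_n$ are holomorphic in $a$. If $a+b\in\mathbb Z$, this holds in the limiting sense of Theorem~\ref{t1}~(2).
\end{lemma}

\begin{proof}
Set $s=\lambda\theta$ and $r=\lambda(1-\theta)$. In the non-empty strip $\max(0,-\Re\nu_0)<\Re z<\frac12$, Fubini's theorem shows that $\mathcal M(z):=\int_0^\infty t^{z-1}I(t)dt$ equals
$$\frac{4^{-z}\Gamma(\frac12-z)}{\sqrt\pi}\int_0^\infty\!\!\int_0^1\lambda^{2z-a-b}|1-2\theta|^{2z-1}\theta^{-a}(1-\theta)^{-b}w(\lambda(1-\theta),\lambda\theta)\,d\theta\,d\lambda.$$
Taylor expansion at $\lambda=0$ and at $\theta=\frac12$ continues the double integral meromorphically in $(z,a)$. The first expansion gives simple poles at $z=-\nu_j$. The second gives simple poles at $z=0,-1,-2,\dots$, since odd powers of $1-2\theta$ integrate to zero on a symmetric interval. The continued integral is bounded in vertical strips for large $|\Im z|$, and $\Gamma(\frac12-z)$ decays exponentially there. We may therefore move the contour in Mellin's inversion formula to the left. This shows that $I(t)$ is asymptotic to the sum of the residues of $t^{-z}\mathcal M(z)$. The sum of the residues inside a small fixed circle is holomorphic in $a$, which gives the last assertion.

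It remains to find the residue at $z=-\nu_j$ when $a+b\notin\mathbb Z$. Let $A=p-a$, $B=q-b$ and $\nu=(1+A+B)/2$. The coefficient of $w_{pq}t^\nu$ is
$$\frac{4^\nu\Gamma(\frac12+\nu)}{2\sqrt\pi}\int_0^1|1-2\theta|^{-2\nu-1}\theta^A(1-\theta)^Bd\theta,$$
continued in $(A,B)$ from $\Re\nu<0$. On $\theta<\frac12$ we substitute $\tau=\theta/(1-\theta)$, and on $\theta>\frac12$ we substitute its reciprocal. The integral becomes
$$\int_0^1\frac{\tau^A+\tau^B}{(1-\tau)^{2\nu+1}}d\tau=-\frac1\pi\Gamma(-2\nu)\Gamma(1+A)\Gamma(1+B)(\sin\pi A+\sin\pi B).$$
Now $\sin\pi A+\sin\pi B=-2\cos\pi\nu\cos\frac{\pi(A-B)}2$. The duplication and reflection formulas give $4^\nu\Gamma(\frac12+\nu)\Gamma(-2\nu)\cos\pi\nu=\frac12\sqrt\pi\,\Gamma(-\nu)$. The coefficient is therefore $C(A,B)$, in agreement with \cite{BG2}.
\end{proof}

\subsection{The boundary terms and the interior terms}\label{s2.3}
If $\phi\in C_0^{2N+2}(V)$, then Taylor's formula for the semigroup gives
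\begin{equation}\label{e2.c}
e^{-tD}\phi=\sum_{n\le N}\frac{(-t)^n}{n!}D^n\phi+O(t^{N+1})\quad\text{in }L^\infty.
\end{equation}
This proves the theorem if $\phi$ vanishes near $\pO$. We may thus take $\phi$ as in Lemma~\ref{l2.1}. Then $\beta_\Omega=\sum_{k\le N}t^kI_k(t)+O(t^{N+1/2})$, where $I_k$ is the integral of Lemma~\ref{l2.2} for
$$w_k(r,s):=\chi(r)\int_\pO\langle H_k(r,s)\Phi(s),(JR)(r)\rangle d\sigma.$$
By Lemma~\ref{l2.1}~(2), the Taylor series of $\sum t^kw_k$ is
$$\sum P_\kk^{\lambda\mu}\,t^{(\|\kk\|-\lambda-\mu)/2}s^{p+\lambda}r^{q+\mu}\int_\pO\langle Q_\kk\phi_p,\rho_q\rangle d\sigma.$$
Lemma~\ref{l2.2} now gives the series and the formula for $\beta_j^\pO$.

The coefficient of $t^n$ is holomorphic on the connected set $\{a:\Re a<1,\ a+b\notin\mathbb Z\}$. For $\Re a\ll0$ it equals $\beta_n^\Omega$, by \eqref{e2.c} and integration by parts. Hence it equals $\beta_n^\Omega$ throughout. Assertion (2) follows from the last part of Lemma~\ref{l2.2} and the fact that $\Gamma(-\nu)(t^\nu-t^l)\to\frac{(-1)^{l+1}}{l!}t^l\log t$ as $\nu\to l$.\qed

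\subsection{The proof of Corollary~\ref{c1}}\label{s2.4}
For $D=\Delta$ we have $\nabla_r=\partial_r+\frac12J^{-1}\partial_rJ$. Thus a function $u$ is represented by $\sqrt J\,u$ in the parallel frame. It follows that $\phi_p=\rho_p=\eta_p$, and that each $Q_k$ is symmetric for the inner product $(\cdot,\cdot)$ of $L^2(d\sigma)$. Clearly $\beta_n^\Omega=0$ for $n\ge1$.

If $A,B\ge0$ are integers with odd sum, then $\lim_{a\to0}C(A-a,B)$ is a symmetric function times $\sin\frac{\pi(A-B)}2$, and so is antisymmetric in $(A,B)$. The other factors in $\beta_j^\pO$ are unchanged if we reverse $\kk$ and exchange $(p,\lambda)$ with $(q,\mu)$. Hence $\beta_j^\pO=0$ for odd $j$.

From \eqref{e1.c} we get $\sqrt\pi\beta_0^\pO=-(1,1)$ and
\begin{align*}
\sqrt\pi\beta_2^\pO={}&-\tfrac83(\eta_2,1)+\tfrac23(\eta_1,\eta_1)+(Q_01,1),\\
\sqrt\pi\beta_4^\pO={}&-\tfrac4{15}\{48(\eta_4,1)-12(\eta_3,\eta_1)+4(\eta_2,\eta_2)\}+\tfrac83(Q_01,\eta_2)\\
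&-\tfrac23(Q_0\eta_1,\eta_1)+\tfrac23(Q_11,\eta_1)+(Q_21,1)-\tfrac12(Q_01,Q_01).
\end{align*}
The identity $\Delta1=0$ reads $Q\sqrt J=\partial_r^2\sqrt J$, so
$$Q_01=2\eta_2,\qquad Q_11+Q_0\eta_1=6\eta_3,\qquad Q_21+Q_1\eta_1+Q_0\eta_2=12\eta_4.$$
Finally $(Q_0u,u)=\int(|\nabla^Tu|^2+u^2Q_01)d\sigma$. Substitution gives $\alpha_1$ and $\alpha_2$.\qed

\section{Reduction to a finite dimensional integral}\label{s3}
The normal form \eqref{e1.b} is not available at a characteristic point. We use instead the stochastic Taylor formula, which we recall in Section~\ref{s3.1} and apply to discontinuous data in Section~\ref{s3.2}. A probabilistic method was used for the Dirichlet heat content in the Heisenberg group in \cite{TW}.

\subsection{Notational conventions}\label{s3.1}
Let $B\Subset B'$ be relatively compact balls in a chart over which $V$ is trivial. Cut off $X_i$, $A_i$ and $E$ outside a neighbourhood of $\overline{B'}$, so that they have compact support in $\RR^m$. Put $X_0:=0$ and $\nabla_0:=A_0:=E$. Let $W^1,\dots,W^\ell$ be independent Brownian motions of variance $2t$, and let $W_t^0:=t$.

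For a word $I=(i_1,\dots,i_k)$ in $\{0,\dots,\ell\}$, let $\|I\|$ be its length plus its number of zeros. Set $X_I:=X_{i_1}\cdots X_{i_k}$, $\nabla_I:=\nabla_{i_1}\cdots\nabla_{i_k}$, and, in the Stratonovich sense,
$$W_t^I:=\int_{0<t_1<\dots<t_k<t}\circ\,dW_{t_1}^{i_1}\cdots\circ dW_{t_k}^{i_k}.$$
Fix $\kappa\ge2$ and let $I$ range over $1\le\|I\|\le\kappa$. Put $S_t:=(W_t^I)_I$; it has the law of $(t^{\|I\|/2}W_1^I)_I$. For $v=(v_I)_I$ define $\|v\|:=\sum|v_I|^{1/\|I\|}$ and
$$\textstyle\Xi(x,v):=x+\sum_Iv_IX_Ix,\qquad G(x,v):=\operatorname{Id}+\sum_Iv_I(\nabla_I\operatorname{Id})(x).$$
Let $\xi_t$ and $G_t$ solve
$$\textstyle d\xi=\sum_{i\ge0}X_i(\xi)\circ dW^i,\quad dG=\sum_{i\ge0}GA_i(\xi)\circ dW^i,\quad\xi_0=x,\quad G_0=\operatorname{Id}.$$
We use the following standard facts \cite{Ku,BA,KP}. The estimates hold in every $L^q$ of the probability space with $q<\infty$, uniformly in $x$ and in $t\le1$.
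\begin{enumerate}
\item[(a)] For $\psi\in C_0^\infty$, the function $u(x;t):=\EE[G_t\psi(\xi_t)]$ is smooth and solves $(\partial_t+D)u=0$, $u(\cdot\,;0)=\psi$, for the cut-off operator.
\item[(b)] $G_t$, $\partial_xG_t$ and $\partial_x\xi_t$ are $O(1)$, and $\xi_t-x=O(t^{1/2})$.
\item[(c)] $\xi_t-\Xi(x,S_t)$ and $G_t-G(x,S_t)$ are $O(t^{(\kappa+1)/2})$.
\end{enumerate}

\subsection{Examining the heat content}\label{s3.2}
Let $1\le p<\infty$. Call $\phi$ \emph{$p$-tame} if there are constants $C,K$ and sections $\phi_\eta\in C_0^\infty(B)$ with
$$\|\phi-\phi_\eta\|_{L^p}\le C\eta,\qquad\|\phi_\eta\|_{C^1}\le C\eta^{-K}\qquad(0<\eta<1).$$
For example, the product of a section in $C_0^\infty(B)$ with the characteristic function of a half space is $1$-tame.

For $v$ in a small neighbourhood $\mathcal V$ of $0$, the map $\Xi(\cdot,v)$ is a diffeomorphism $C^1$-close to the identity, and $\Xi(x,v)\in\overline B$ implies $x\in B'$. Let $\chi_0\in C_0^\infty(\mathcal V)$ equal $1$ near $0$. Set
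\begin{equation}\label{e3.a}
F(v):=\chi_0(v)\int\langle G(x,v)\phi(\Xi(x,v)),\rho(x)\rangle dx.
\end{equation}

\begin{lemma}\label{l3.1}
Let $\phi$ be $p$-tame, and let $\rho\in L^{p'}$ have compact support. Given $N$, if $\kappa$ is large enough then
$\int\langle e^{-tD}\phi,\rho\rangle dx=\EE F(S_t)+O(t^N)$.
\end{lemma}

\begin{proof}
Let $\psi\in C_0^\infty(B)$ and let $u$ be as in (a). By (b), $u$ and $\partial_xu$ are $O(t^\infty)\|\psi\|_{C^1}$ outside any fixed neighbourhood of $\overline B$. Let $\chi\in C_0^\infty(B')$ equal $1$ near $\overline B$. Duhamel's formula gives $\|e^{-tD}\psi-\chi u\|_\infty=O(t^\infty)\|\psi\|_{C^1}$. Put
$$\mathcal T_t\psi(x):=\EE[\chi_0(S_t)G(x,S_t)\psi(\Xi(x,S_t))].$$
The event $\chi_0(S_t)\ne1$ has probability $O(t^\infty)$. So (c) yields
$$\|e^{-tD}\psi-\mathcal T_t\psi\|_\infty\le Ct^{(\kappa+1)/2}\|\psi\|_{C^1}.$$
Both operators are bounded on $L^p$ uniformly for $t\le1$, the first by interpolation and the second by a change of variables. Taking $\psi=\phi_\eta$, we see that the error in the lemma is $O(\eta+t^{(\kappa+1)/2}\eta^{-K})$. Now choose $\eta=t^N$ and $\kappa\ge2N(K+1)$.
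\end{proof}

\section{Proof of Theorems~\ref{t2} and~\ref{t3}}\label{s4}
In Section~\ref{s4.1} we study a universal function $\Psi$. In Section~\ref{s4.2} we express the heat content through $\Psi$ modulo $O(t^{3/2})$. The logarithmic term is computed in Section~\ref{s4.3}, and the examples are constructed in Section~\ref{s4.4}. Throughout, $\epsilon:=\sqrt t$, $x_\pm:=\max(\pm x,0)$, and $i,j$ range from $1$ to $\ell$.

\subsection{A universal function}\label{s4.1}
Let $f\in\RR^\ell$, and let $h$ be a real $\ell\times\ell$ matrix. Put $Z:=\sum f_iW_1^i$ and $T:=\sum h_{ij}W_1^{ij}$. Changing the sign of the Brownian motion replaces $(Z,T)$ by $(-Z,T)$. Hence $\EE|Z+T|=\EE\max(|Z|,|T|)$, and
$$\Psi(f,h):=\EE|Z+T|-\EE|Z|=\EE(|T|-|Z|)_+\ge0.$$

\begin{lemma}\label{l4.1}
There is a continuous function $q(\vartheta,h)$, even in the unit vector $\vartheta$ and quadratic in $h$, such that:
\begin{enumerate}
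\item $\Psi(f,h)=|f|^{-1}q(f/|f|,h)+O(|h|^3|f|^{-2})$ for $f\ne0$.
\item $\Psi(f,h)\le C|h|^2/(|f|+|h|)$.
\item If $h_{ij}=c_i\vartheta_j$, then $q(\vartheta,h)=\frac1{3\sqrt\pi}\sum_{i<j}(h_{ij}-h_{ji})^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\Psi$ is homogeneous of degree one, we may take $f=\vartheta$. The variable $Z$ has density $K_1$ and is independent of the process $W_\tau-\tau Z\vartheta$. Thus $T=T_0+ZT_1+Z^2T_2$, where $(T_0,T_1,T_2)$ is independent of $Z$, is linear in $h$, and has moments of all orders. Define $q:=(4\pi)^{-1/2}\EE T_0^2$.

For $|h|\ge1$, (1) and (2) follow from $\Psi\le\EE|T|\le C|h|$. Let $|h|\le1$ and put $U:=|T_1|+|ZT_2|$. The variables $(|T|-|Z|)_+$ and $(|T_0|-|Z|)_+$ differ by at most $|Z|U$. If $U\le\frac12$, both vanish unless $|Z|\le2|T_0|$. So their expectations differ by at most
$$4\,\EE[|Z|U^3]+C\,\EE[T_0^2(|T_1|+|T_0T_2|)]=O(|h|^3).$$
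Integrating first in $Z$ gives $\EE(|T_0|-|Z|)_+=q+O(|h|^4)$. This proves (1) and (2).

For (3), rotate so that $\vartheta=(1,0,\dots,0)$. Let $W_\tau^\circ:=W_\tau^1-\tau Z$. Then $T_0=-\sum_{i\ge2}c_i\int_0^1W^\circ dW^i$. Therefore
$\EE T_0^2=\sum_{i\ge2}c_i^2\int_0^14\tau(1-\tau)d\tau=\frac23\sum_{i\ge2}c_i^2$.
\end{proof}

\subsection{The heat content on a chart near the boundary}\label{s4.2}
Reparametrize the $g$-geodesics normal to $\pO$ to obtain collar coordinates $(z,y)$ in which $\Omega=\{z\ge0\}$ and $dx=dz\,dy$. Then $\partial_z=e_m$ on $\pO$, so $f_i:=X_iz$ extends the function of Section~\ref{s1.6}. Put $h_{ij}:=X_iX_jz$. On $\pO$, the field $X_i-f_i\partial_z$ is tangential. Hence
\begin{equation}\label{e4.a}
|h|\le C(|f|+|df|),\qquad h_{ij}-h_{ji}=g([X_i,X_j],e_m)\qquad\text{on }\pO.
\end{equation}
Let $w:=\langle\phi,\rho\rangle$, and let $\mathcal B(t)$ be the sum of the first three terms in Theorem~\ref{t2}.

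\begin{lemma}\label{l4.2}
$\displaystyle\beta_\Omega(\phi,\rho,D)(t)=\mathcal B(t)-\frac\epsilon2\int_\pO w\,\Psi(f,\epsilon h)\,dy+O(t^{3/2})$.
\end{lemma}

\begin{proof}
By \eqref{e2.c} and a partition of unity, we may assume that $\phi=\Phi|_\Omega$, where $\Phi\in C_0^\infty(B)$ and $B$ is a ball in a chart $(z,y)$. Write $\phi=\Phi-\mathbf 1_{z<0}\Phi$. Apply \eqref{e2.c} to the first term and Lemma~\ref{l3.1} to the second. This gives
\begin{equation}\label{e4.b}
\beta_\Omega=\int_\Omega\langle\phi-tD\phi,\rho\rangle dx-\EE F(S_t)+O(t^2),
\end{equation}
where $F$ is defined by \eqref{e3.a} using $\mathbf 1_{z<0}\Phi$.

Put $Z_1:=\sum f_iv_i$, $Z_2:=\sum h_{ij}v_{ij}$ and $Y:=\sum\langle\nabla_i\Phi,\rho\rangle v_i$. The $z$-component of $\Xi$ is $z+Z_1+Z_2+O(\|v\|^3)$. For small $v$ it is increasing in $z$, with a single zero $\zeta(y,v)=O(\|v\|)$. From now on all functions are evaluated at $z=0$, and a prime denotes $\partial_z$. We have $(1+Z_1')\zeta+Z_1+Z_2=O(\|v\|^3)$, and so
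$$\zeta_+=(Z_1+Z_2)_--Z_1'(Z_1)_-+O(\|v\|^3).$$
The integral defining $F$ extends over $0<z<\zeta_+$, where its integrand is $w+zw'+Y+O(\|v\|^2)$. Therefore
$$F(v)=\int_\pO\big\{w(Z_1+Z_2)_-+(Y-wZ_1')(Z_1)_-+\tfrac12w'(Z_1)_-^2\big\}dy+O(\|v\|^3).$$
As $F$ is bounded, this holds for all $v$.

Set $v=S_t$; the remainder has expectation $O(t^{3/2})$. Using $x_-=\frac12(|x|-x)$ and the symmetry of Brownian motion, we find
\begin{align*}
\EE(Z_1+Z_2)_-&=\textstyle|f|\sqrt{t/\pi}+\frac\epsilon2\Psi(f,\epsilon h)-\frac t2\sum h_{ii},\\
\EE[(Y-wZ_1')(Z_1)_-]&=\textstyle-t\sum f_i(\langle\nabla_i\Phi,\rho\rangle-wf_i'),\qquad\EE(Z_1)_-^2=t|f|^2.
\end{align*}
The terms which are multiples of $t$ contribute $ct$ to $\EE F(S_t)$, where
$$c=\int_\pO\Big\{-\sum f_i\langle\nabla_i\Phi,\rho\rangle+\tfrac12(w|f|^2)'-\tfrac12w\sum h_{ii}\Big\}dy.$$
Tangential divergences integrate to zero, so $\int(w|f|^2)'dy=\int\sum\dv(wf_iX_i)dy$. Moreover, $\dv(wX_i)=\langle\nabla_i\Phi,\rho\rangle-\langle\Phi,\tilde\nabla_i\rho\rangle$. These identities and Green's formula give
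\begin{align*}
c&=-\frac12\int_\pO\sum f_i\{\langle\nabla_i\Phi,\rho\rangle+\langle\Phi,\tilde\nabla_i\rho\rangle\}dy\\
&=-\frac12\int_\Omega\{\langle D\phi,\rho\rangle-\langle\phi,\tilde D\rho\rangle\}dx.
\end{align*}
The lemma now follows from \eqref{e4.b}.
\end{proof}

\subsection{The logarithmic term}\label{s4.3}
Theorem~\ref{t2} follows from Lemma~\ref{l4.2} and the next result.

\begin{lemma}\label{l4.3}
The measure $\Lambda$ is finite. For continuous $w$, as $\epsilon\downarrow0$,
$$\mathcal L_\epsilon(w):=\frac1{\epsilon^2\log(1/\epsilon)}\int_\pO w\,\Psi(f,\epsilon h)dy\longrightarrow4\int w\,d\Lambda.$$
\end{lemma}

\begin{proof}
\emph{Step 1: $w$ is supported where $df\ne0$.} We may assume that $w$ is supported in a chart $(u,y')$ of $\pO$, where $u$ is one of the $f_j$ and $y'\in\RR^{m-2}$. Write $dy=\varrho\,du\,dy'$. Since $|f|\ge|u|$, Lemma~\ref{l4.1}~(2) gives $\Psi(f,\epsilon h)\le C\epsilon^2/(|u|+\epsilon)$. Thus
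$$l_\epsilon(y'):=\frac1{\epsilon^2\log(1/\epsilon)}\int w\varrho\,\Psi(f,\epsilon h)\,du$$
is uniformly bounded, and it is enough to find its pointwise limit. The limit is zero unless $(0,y')$ lies in the support of $w$ and $f(0,y')=0$, since otherwise $|f|$ is bounded below on the range of integration.

Suppose $f(0,y')=0$. Then $f=u\,\partial_uf(0,y')+O(u^2)$. The ranges $|u|<\epsilon$ and $|u|>1$ contribute $o(1)$. In the remaining range put $u=\pm\epsilon^\theta$ with $0<\theta<1$. Lemma~\ref{l4.1}~(1) and dominated convergence in $\theta$ give
$$l_\epsilon(y')\longrightarrow\frac{2w\varrho\,q(\vartheta,h)}{|\partial_uf|}\Big|_{(0,y')},\qquad\vartheta:=\frac{\partial_uf}{|\partial_uf|}.$$
The differential of a smooth function vanishes almost everywhere on its zero set. So $\partial_{y'}f(0,y')=0$ for almost every $y'$ with $f(0,y')=0$. At such a point the $X_i$ are tangential and $df=\partial_uf\otimes du$. Hence $h_{ij}=(X_iu)\partial_uf_j$, and Lemma~\ref{l4.1}~(3) applies. Also $|df|=|\partial_uf||du|$ there, and $d\mathcal H^{m-2}=\varrho|du|dy'$ on $\{u=0\}$. Integration in $y'$ and \eqref{e4.a} give the stated limit.

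\emph{Step 2: the set where $df$ is small.} We treat the cases $|h|\le\epsilon$ and $|h|>\epsilon$ separately in Lemma~\ref{l4.1}~(2), and use \eqref{e4.a} in the second case. This gives
$$\Psi(f,\epsilon h)\le C\epsilon^2\Big\{1+\sum_j\frac{|df_j|^2}{(f_j^2+\epsilon^4)^{1/2}}\Big\}.$$
Let $\chi:[0,\infty)\to[0,1]$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[4,\infty)$. Put $\chi_\delta:=\chi(|df|^2/\delta^2)$. Integration by parts on the closed manifold $\pO$ yields
\begin{align*}
\int_\pO\frac{\chi_\delta|df_j|^2}{(f_j^2+\epsilon^4)^{1/2}}dy&=-\int_\pO\operatorname{arsinh}(f_j/\epsilon^2)\dv(\chi_\delta\operatorname{grad}f_j)\,dy\\
&\le C\log(1/\epsilon)\int_{|df|\le2\delta}|\operatorname{Hess}f|\,dy,
\end{align*}
with $C$ independent of $\delta$ and of $\epsilon<\frac12$. The Hessian vanishes almost everywhere on $\{df=0\}$. Consequently
$$\lim_{\delta\downarrow0}\limsup_{\epsilon\downarrow0}\mathcal L_\epsilon(\chi_\delta)=0.$$
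Taking $\delta$ large shows also that $\mathcal L_\epsilon(1)$ is bounded. By Step 1 and Fatou's lemma, $\Lambda$ is finite. To finish, apply Step 1 to $(1-\chi_\delta)w$ and let $\delta\downarrow0$.
\end{proof}

\subsection{The proof of Theorem~\ref{t3}}\label{s4.4}
Let $\psi=\psi(x_2)$ be smooth and periodic with $|\psi'|\le\frac12$. Put $z:=x_3-\psi\sin x_1$ and $\Omega:=\{0\le z\le\pi\}$. The metric $g=dx_1^2+dx_2^2+dz^2$ has volume element $dx$. On the component $z=0$,
$$f=\big(-\psi\cos x_1,\ (1-\psi'\cos x_1)\sin x_1\big),$$
and on the other component the sign is reversed. The characteristic set is given by $\sin x_1=\psi=0$.

If $\psi\equiv0$, this set consists of four circles of length $2\pi$, on which $|df|=1$ and $[X_1,X_2]z=\pm1$. This proves (1).

For (2), we may enlarge $\omega$ so that near $0$ it is continuous and strictly increasing, with $\omega(t)\ge1/\log(1/t)$. Choose $\psi\ge0$ which vanishes only at $x_2=0$ and satisfies $\psi(x_2)^2\le\omega^{-1}(x_2^2)$ near $0$. A sum of bump functions with sufficiently small positive coefficients will do. There are then four characteristic points.

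In the component $z=0$, consider the rectangle
$$\epsilon^{1/2}\le x_1\le\epsilon^{1/4},\qquad0\le x_2\le\omega(t)^{1/2}.$$
It shrinks to the origin as $t\downarrow0$, and $\psi\le\epsilon$ on it. Uniformly on this rectangle, $f/x_1\to(0,1)$, $h_{12}\to1$, and the other entries of $h$ tend to $0$. By Lemma~\ref{l4.1}~(1) and (3), $\Psi(f,\epsilon h)\ge c\epsilon^2/x_1$ there, with $c>0$. Since $\Psi\ge0$ everywhere, Lemma~\ref{l4.2} gives
$$|\Omega|-\sigma(\pO)\sqrt{t/\pi}-H_\Omega(t)\ge c'\omega(t)^{1/2}t^{3/2}\log(1/t)-Ct^{3/2}$$
with $c'>0$. For small $t$, the right side exceeds $\omega(t)t^{3/2}\log(1/t)$.\qed

\section{Proof of Theorem~\ref{t4}}\label{s5}
We shall write $\EE F(S_t)$ as an integral over the fibres of an analytic function. Section~\ref{s5.1} gives the classical expansion of such integrals, following \cite{At,AGV}. Section~\ref{s5.2} describes the law of $S_t$, using a free nilpotent group as in \cite{RS} and a homogeneity argument of Folland \cite{Fo}. The two are combined in Section~\ref{s5.3}.

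\subsection{Fibre integrals}\label{s5.1}
We use Hironaka's theorem \cite{Hi} in the following form. Suppose given finitely many real analytic functions near a point, none identically zero. Then there is a proper analytic map $\pi$ from an analytic manifold onto a neighbourhood of the point which is an isomorphism over the complement of their zero sets. Each point of the source is the centre of a coordinate system in which the pulled back functions and the Jacobian of $\pi$ are monomials times non-vanishing functions.

\begin{lemma}\label{l5.1}
Let $\mathcal Z$ be a semi-analytic subset of an analytic manifold. Let $\tau,\varphi_1,\varphi_2$ be analytic with nowhere dense zero sets, and let $\tau>0$ on $\mathcal Z$. Suppose that $\Theta:=\mathbf 1_{\mathcal Z}|\varphi_1|^{-a}|\varphi_2|^{-b}$ is locally integrable, and let $\varpi$ be a smooth density with compact support. Then for small $t>0$ the measure $\tau_*(\Theta\varpi)$ has a density with a complete series of the form given in Theorem~\ref{t4}.
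\end{lemma}

\begin{proof}
Resolve $\tau,\varphi_1,\varphi_2$ and the functions describing $\mathcal Z$, and use partitions of unity. Up to a null set, $\mathcal Z$ becomes a union of orthants in each chart. A chart in which $\tau$ does not vanish contributes nothing for small $t$. In any other chart we absorb the non-vanishing factor of $\tau$ into a coordinate. The Mellin transform of the contribution of one orthant is then
$$\int\tau^z\Theta\varpi=\int_{x_i>0}\prod_ix_i^{n_iz+c_i}\,\varphi(x)\,dx,\qquad\Re z\ge0.$$
Here $\varphi\in C_0^\infty$, the integers $n_i\ge0$ are not all zero, and $c_i\in\mathbb Z+\mathbb Za+\mathbb Zb$. Local integrability gives $\Re c_i>-1$.

Integrate by parts repeatedly in the variables with $n_i>0$. This continues the transform meromorphically, with poles only where some $n_iz+c_i$ is a negative integer. It also shows that the transform decays rapidly in vertical strips. Mellin inversion and a shift of the contour give the density and its series.
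\end{proof}

\subsection{The law of the iterated integrals}\label{s5.2}
Consider the free associative algebra on $\mathsf y_0,\dots,\mathsf y_\ell$, modulo words with $\|I\|>\kappa$. Identify $v$ with $1+\sum v_I\mathsf y_I$. Let $\mathfrak g$ be the Lie subalgebra generated by the $\mathsf y_i$. It is nilpotent and graded by $\|I\|$, and $\exp$ is a proper polynomial embedding of $\mathfrak g$. Let $\delta_\lambda$ multiply the part of weight $k$ by $\lambda^k$. Let $\mathbb S$ be the unit sphere of an inner product on $\mathfrak g$ for which the grading is orthogonal. For $u\in\mathfrak g$, let $u_0$ be the coefficient of $\mathsf y_0$.

\begin{lemma}\label{l5.2}
There is a smooth density $d\varsigma$ on $\mathbb S$ with the following property. For bounded measurable $F$, the measure $\EE F(S_t)\,dt$ on $t>0$ is the image of
$$F(\exp\delta_\lambda\theta)\,\lambda\,d\lambda\,d\varsigma(\theta)\quad\text{on }\{\lambda>0,\ \theta_0>0\}$$
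under the map $\tau(\lambda,\theta):=\lambda^2\theta_0$.
\end{lemma}

\begin{proof}
We have $dS=\sum_{i\ge0}S\mathsf y_i\circ dW^i$. So $S_t$ is the diffusion on the group $\exp\mathfrak g$ with generator $Y_0+\sum_{i\ge1}Y_i^2$, where $Y_i$ is the left invariant field defined by $\mathsf y_i$. Let $\mathcal G:=\int_0^\infty\operatorname{law}(\log S_t)\,dt$. Since $(\log S_t)_0=t$, this is a Radon measure carried by $\{u_0>0\}$, and $u_0$ maps $(F\circ\exp)\mathcal G$ to $\EE F(S_t)dt$.

The $Y_i$ preserve Lebesgue measure on $\mathfrak g$. By It\^o's formula, $(\sum_{i\ge1}Y_i^2-Y_0)\mathcal G=0$ away from the origin. The fields $Y_0,\dots,Y_\ell$ and their brackets span every tangent space, so this operator is hypoelliptic by H\"ormander's theorem \cite{Ho}. Thus $\mathcal G$ has a smooth density on $\mathfrak g\setminus\{0\}$. Brownian scaling gives $\mathcal G(\delta_\lambda A)=\lambda^2\mathcal G(A)$. In the polar coordinates $u=\delta_\lambda\theta$, this says that $\mathcal G=\lambda\,d\lambda\,d\varsigma(\theta)$.
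\end{proof}

\subsection{Completion of the proof}\label{s5.3}
By a partition of unity, we may assume that $\Phi\in C_0^\infty(B)$. Here $B$ is a small ball in an analytic chart, in which $\Omega$ is described by finitely many non-zero analytic functions. Let $\Pi$ be the product of these functions and $\psi_1$.

We first show that $\phi$ is $p$-tame. Integrability of a monomial on an orthant near the origin is an open condition on its exponents. Hironaka's theorem therefore shows that $|\Pi|^{-c}\phi\in L^p$ for some $c>0$. Let $\chi\in C_0^\infty(\RR)$ equal $1$ near $0$, and put
$$\phi_\eta:=\{1-\chi(\eta^{-1/c}\Pi)\}\phi.$$
Then $\|\phi-\phi_\eta\|_{L^p}\le C\eta$. The section $\phi_\eta$ is smooth, since $\mathbf 1_\Omega$ is locally constant where $\Pi\ne0$. Its $C^1$ norm is bounded by a power of $\eta^{-1}$, since $|\Pi|\le C|\psi_1|$.

Fix $N$. By Lemma~\ref{l3.1}, $\beta_\Omega(\phi,\rho,D)(t)=\EE F(S_t)+O(t^N)$ for large $\kappa$. Put $v=\exp\delta_\lambda\theta$, and work on the open subset of $B'\times\RR\times\mathbb S$ on which $v\in\mathcal V$ and $\Xi(x,v)\in B$. There $\Xi$ is analytic in $(x,\lambda,\theta)$, so
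$$\mathcal Z:=\{x\in\Omega,\ \Xi(x,v)\in\Omega,\ \lambda>0,\ \theta_0>0\}$$
is semi-analytic. By \eqref{e3.a} and Lemma~\ref{l5.2}, $\EE F(S_t)dt=\tau_*(\Theta\varpi)$, where
\begin{align*}
\Theta&=\mathbf 1_{\mathcal Z}\,|\psi_1(\Xi)|^{-a}|\psi_2(x)|^{-b},\\
\varpi&=\chi_0(v)\langle G(x,v)\Phi(\Xi),R(x)\rangle\,\lambda\,dx\,d\lambda\,d\varsigma.
\end{align*}
The density $\varpi$ is smooth and has compact support. Each $\Xi(\cdot,v)$ is a diffeomorphism $C^1$-close to the identity. Hence $\psi_1(\Xi)$ has a nowhere dense zero set, and $\Theta$ is locally integrable by H\"older's inequality.

Lemma~\ref{l5.1} now gives the required expansion modulo $O(t^N)$ for almost every small $t$. It holds for every small $t$, because $e^{-tD}$ is strongly continuous on $L^p$ and so $\beta_\Omega$ is continuous. Expansions of this form are unique. Those obtained for different $N$ are therefore compatible, and together they form the complete series.\qed

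\end{document}
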